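\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Simpler Distance Queries in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nussbaum proved that exact distances in a directed planar graph can be reported in $O(n^{1/2+\varepsilon})$ time from linear space, and in $O(n/\sqrt{S})$ time from $O(S)$ space when $S \in [n^{4/3},n^2]$. We give short proofs of both theorems, based on one fact. The matrix of distances from one face to another is the entrywise minimum of three Monge matrices, and these can be computed from the matrix alone, by prefix sums. No leftmost paths, crossing analysis or staircase matrices are needed. The preprocessing time in the second theorem also drops, from $O((S^{3/2}/\sqrt{n})\log^2 n)$ to $O(S\log^3 n)$.
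\end{abstract}

\section{Introduction}

A planar graph can be cut into pieces with small boundaries, and a distance query can then be answered from tables of distances between boundaries. To beat the time it takes to read a table, one uses the Monge property. This property is immediate when the sources and the targets occupy two disjoint stretches of one face. It fails when they lie on two different faces, because a path can go around either way. Much of the length of the known proofs comes from this case.

Djidjev \cite{D96}, Chen and Xu \cite{CX00} and Cabello \cite{C06} obtained $O(S)$ space and query time $n/\sqrt{S}$, up to logarithmic factors, for $S$ down to about $n^{4/3}$. Fakcharoenphol and Rao \cite{FR06} obtained $O(n\log n)$ space and $O(\sqrt{n}\log^2 n)$ query time by running Dijkstra's algorithm on Monge matrices.

Nussbaum \cite[Theorem 3.1]{N10}, and independently Mozes and Sommer \cite{MS12}, reached linear space, using the algorithm of \cite{FR06} as a black box. Nussbaum \cite[Theorem 5.2]{N10} also removed all logarithmic factors from the query time $n/\sqrt{S}$, and most of the technical work of his paper goes into this result. He splits the table between two faces into two staircase matrices by studying how shortest paths cross a leftmost shortest path. To locate the staircases he searches for leftmost paths in a non-planar graph of tables, whose edges he first orders using the dynamic trees inside Klein's algorithm \cite{K05}.

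The closest earlier statement to our main lemma is due to Mozes and Wulff-Nilsen \cite{MW10}. They cover the table between two faces by two Monge matrices. To do so they cut the graph open along a leftmost and along a rightmost shortest path, and compute distances again in the two resulting graphs. Karczmarz \cite{K23} gives another way to divide such a table into partial Monge matrices.

Later data structures, based on Voronoi diagrams, give much better tradeoffs \cite{CDW17,GMWW18,CGL+23}. Mozes and Prigan \cite{MP26} achieve $n^{1+o(1)}$ space and preprocessing time with $\log^{2+o(1)}n$ query time. These structures need heavier tools, and they imply neither theorem in full, since their space is superlinear and their query time is at least logarithmic.

We prove the following:
\begin{itemize}
\item Section \ref{sec:three}: The table between two faces is the minimum of three Monge matrices, computable from the table in linear time. Unrolling the annulus between the faces shows that the violations of the Monge property lie in a restricted pattern. We repair them by adding constants to quadrants of the table. The algorithm sees neither a path nor the graph.
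\item Sections \ref{sec:dijkstra} and \ref{sec:linear}: The linear-space theorem. The layout of the data structure is that of \cite{N10,MS12}. What becomes simpler is the black box, which reduces to Sect.~\ref{sec:three} and a segment tree.
\item Section \ref{sec:fast}: The $O(n/\sqrt{S})$ theorem, with polynomially faster preprocessing. The query formula is Nussbaum's. The leftmost paths, the crossing lemma, the ordering of edges and the staircase search all disappear.
\end{itemize}

The bounds are listed in Table \ref{table:sum}. Beyond textbook algorithms we use three results without proof: Miller's separator theorem, Klein's algorithm (as a black box), and the SMAWK algorithm. The remaining theorem of \cite{N10}, Theorem 4.1, combines the structures of \cite{D96} and \cite{C06}. We recover it for $S \geq n^{4/3}\log^{2/3}n$, but not in the narrow range between $n^{4/3}$ and this value.

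\begin{table}[t]
\centering
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Result & Space & Query time & Preprocessing in \cite{N10} & Preprocessing here\\
\hline
Theorem \ref{thm:linear} & $O(n)$ & $O(n^{1/2+\varepsilon})$ & $O(n\log n)$ & $O(n\log n)$\\
Theorem \ref{thm:fast} & $O(S)$, $S\in[n^{4/3},n^2]$ & $O(n/\sqrt{S})$ & $O((S^{3/2}/\sqrt{n})\log^2 n)$ & $O(S\log^3 n)$\\
\hline
\end{tabular}
\caption{The two theorems. All bounds are deterministic and worst-case.}
\label{table:sum}
\end{table}

\section{Preliminaries} \label{sec:pre}

The input is a directed planar graph with $n$ vertices and non-negative lengths. We treat it as a plane graph $G$ on a vertex set $V$ in which every edge has a length in $[0,\infty]$ for each direction. Adding edges of infinite length, and expanding vertices into trees of zero-length edges, makes $G$ connected with maximum degree 3. This changes $n$ by a constant factor. Fix a number $L$ greater than the sum of all finite lengths. Every finite distance is below $L$, so wherever finite numbers are needed, any number that is at least $L$ may stand for $\infty$.

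We subdivide every edge at its midpoint, halving its lengths. The new points are \emph{ports}; they do not belong to $V$. For $U\subseteq V$, the \emph{boundary} $\partial U$ consists of the ports of the edges with exactly one end in $U$. We write $d_U(x,y)$ for the distance from $x$ to $y$ along paths that avoid $V\setminus U$, and $d=d_V$.

\subsection{Decomposition} \label{sec:decomp}

A \emph{piece} is a set $B\subseteq V$ such that $G[B]$ is connected. Its \emph{holes} are the faces of $G[B]$ that contain a port of $\partial B$. The \emph{levels} are the numbers $1,4,16,\dots,s_0$, where $s_0$ is the first power of 4 that is at least $n$.

\begin{lemma} \label{lem:decomp}
In $O(n\log n)$ time we can find, for every level $s$, a partition $\mathcal{P}_s$ of $V$ into $O(n/s)$ pieces, each with $O(s)$ vertices, $O(\sqrt{s})$ boundary ports and $O(1)$ holes. Moreover, $\mathcal{P}_{s_0}=\{V\}$, and each piece of $\mathcal{P}_{4s}$ is the union of $O(1)$ pieces of $\mathcal{P}_s$, its \emph{children}.
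\end{lemma}

This is the usual recursive decomposition \cite{F87,FR06,C06,KMS13}, except that we cut edges rather than vertices. Appendix \ref{apx:decomp} checks that the usual argument applies.

\subsection{The Dense Distance Graph} \label{sec:dense}

Consider a plane graph with $O(1)$ special vertices, called \emph{centers}, that paths may not use. The neighbors of the centers are \emph{terminals}, and they are cyclically ordered around each center. Following \cite{FR06}, we call the table of distances between terminals a \emph{dense distance graph}. We need two instances.

The \emph{interior table} of a piece $B$ lists $d_B$ on $\partial B$. Here we delete $V\setminus B$, place a center in each hole, and join it to the ports of $\partial B$ in that hole. The \emph{exterior table} of two equal or disjoint pieces $B,B'$ lists $d_{V\setminus(B\cup B')}$ on $\partial B\cup\partial B'$. Here we contract each piece to a center. In both cases the cyclic orders are found once per piece, in linear time, by walking around its faces or around a spanning tree.

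Klein's algorithm \cite{K05} takes a plane graph with $m$ vertices and non-negative lengths, together with $k$ pairs of vertices whose first members lie on one face. It returns the $k$ distances in $O((m+k)\log m)$ time. One run per hole gives the interior table of a piece of $\mathcal{P}_s$ in $O(s\log 2s)$ time.

Tables can be glued. If $U$ is the disjoint union of $U_1,\dots,U_k$, then a path in $U$ passes from one part to another only at their boundary ports. So distances in $U$ between these ports are distances in the union of the tables of $d_{U_i}$ on $\partial U_i$. Any part may also be represented by its own edges instead of its table.

\subsection{The Monge Property} \label{sec:monge}

A real matrix $N$ is \emph{Monge} if $N_{ij}+N_{k\ell}\leq N_{i\ell}+N_{kj}$ whenever $i<k$ and $j<\ell$. Adding constants to rows or to columns preserves this. The SMAWK algorithm \cite{AKM+87} finds the least entry of an $a\times b$ Monge matrix in $O(a+b)$ time, given constant-time access to entries.

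The \emph{square} $(i,j)$ consists of the four entries in rows $i,i+1$ and columns $j,j+1$. Its \emph{excess} is $N_{ij}+N_{i+1,j+1}-N_{i,j+1}-N_{i+1,j}$, and it is \emph{bad} if the excess is positive. Summing excesses over a rectangle shows that a matrix without bad squares is Monge. We write $(i,j)\prec(k,\ell)$ if $i<k$ and $j>\ell$.

\section{Three Monge Matrices} \label{sec:three}

We first locate the bad squares, and then repair them.

\begin{lemma} \label{lem:annulus}
Let a graph with non-negative lengths be drawn in an annulus. Let $p_1,\dots,p_a$ be the vertices on one boundary circle and $q_1,\dots,q_b$ those on the other, numbered in the same direction. Suppose that both circles are cycles of the graph, of finite length in both directions, and that a path of finite length leads from the first to the second. Then the matrix $N$ of distances from $p_i$ to $q_j$ has no three bad squares $\sigma_1\prec\sigma_2\prec\sigma_3$.
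\end{lemma}

\begin{proof}
Unroll the annulus into an infinite strip, its universal cover. The copies of the boundary vertices form sequences $(p_i)_{i\in\mathbb{Z}}$ and $(q_j)_{j\in\mathbb{Z}}$ along the two sides. Let $W(i,j)$ be the distance from $p_i$ to $q_j$ in the strip. It is finite, and since paths lift and project,
\[
W(i+a,j+b)=W(i,j), \qquad N_{ij}=\min_{t\in\mathbb{Z}} W(i,j+tb).
\]
The matrix $W$ is Monge: for $i<k$ and $j<\ell$, a path from $p_i$ to $q_\ell$ meets every path from $p_k$ to $q_j$, and we can exchange their tails.

The cost of one more turn around the annulus can be written in two ways:
\[
f(i,j)=W(i,j+b)-W(i,j)=W(i-a,j)-W(i,j).
\]
By the Monge property, the first expression is non-increasing in $i$ and the second is non-decreasing in $j$.

Shift the indices of the $q_j$ by a multiple of $b$ so that $N_{1b}=W(1,b)$. Then for $1\leq i\leq a$ and $1\leq j\leq b$,
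\[
f(i,j-b)\leq f(1,0)\leq 0\leq f(1,b)\leq f(i-a,j+b)=f(i,j+2b).
\]
Let $\tau(i,j)\in\{0,1,2\}$ be the least $t\geq 0$ with $f(i,j+tb)\geq 0$. The numbers $f(i,j+tb)$ are the increments of the sequence $W(i,j+tb)$. They are non-positive for $t<\tau(i,j)$ and non-negative from there on, so $N_{ij}=W(i,j+\tau(i,j)b)$. By the monotonicity of $f$, the value of $\tau$ never decreases as we move down or left in the matrix.

If $\tau$ has the same value at the upper right and lower left entries of a square, then it is constant on the square. That square is then a square of $W$, and is not bad. So $\tau$ grows by at least 1 across every bad square. Along $\sigma_1\prec\sigma_2\prec\sigma_3$ it would grow by at least 3, which is impossible.
\end{proof}

The repair uses the familiar fact that Monge matrices can be built from indicator matrices of quadrants (see \cite{BKR96}).

\begin{lemma} \label{lem:repair}
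An $a\times b$ matrix $N$ with no three bad squares $\sigma_1\prec\sigma_2\prec\sigma_3$ is the entrywise minimum of three Monge matrices, which can be found in $O(ab)$ time.
\end{lemma}

\begin{proof}
The \emph{upper quadrant} of the square $(i,j)$ consists of the entries in rows $\leq i$ and columns $>j$. Its \emph{lower quadrant} consists of those in rows $>i$ and columns $\leq j$. Adding the excess of a bad square to all entries of either quadrant makes this excess zero and changes no other excess. So any choice of one quadrant for each bad square yields a Monge matrix that is entrywise at least $N$. We make three choices:
\begin{enumerate}[(1)]
\item the lower quadrant for every bad square;
\item the upper quadrant for every bad square;
\item the upper quadrant for the $\prec$-minimal bad squares, and the lower quadrant for the others.
\end{enumerate}

Fix an entry. If it lies in the lower quadrant of no bad square, then (1) leaves it unchanged. If it lies in the upper quadrant of no bad square, then (2) does. Otherwise, take any bad square $\sigma$ whose lower quadrant contains it, and any bad square $\sigma'$ whose upper quadrant contains it. Then $\sigma\prec\sigma'$. Hence $\sigma'$ is not minimal, and by the hypothesis $\sigma$ is minimal. So (3) leaves the entry unchanged.

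Two-dimensional prefix sums identify the minimal bad squares and carry out all the additions in $O(ab)$ time.
\end{proof}

It remains to apply this to dense distance graphs. Part (b) below uses the halving of \cite{FR06}.

\begin{lemma} \label{lem:form}
Let a dense distance graph with $k$ terminals be given, with its cyclic orders.
\begin{enumerate}[(a)]
\item Let $x_1,\dots,x_a$ be the terminals of one center in clockwise order, and $y_1,\dots,y_b$ those of another center in counterclockwise order. In $O(ab)$ time we can find three Monge matrices whose minimum at $(i,j)$ is the distance from $x_i$ to $y_j$.
\item In $O(k^2)$ time we can find a \emph{Monge form} of the table. This is a family of non-negative Monge matrices, with rows and columns labeled by terminals, in which the least entry labeled $(x,y)$ is the distance from $x$ to $y$, for all $x\neq y$. In total it has $O(k^2)$ entries and $O(k\log 2k)$ rows and columns.
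\end{enumerate}
In both parts, infinite distances appear as numbers that are at least $L$.
\end{lemma}

\begin{proof}
(a) Let $M$ be the matrix of these distances. If it has no finite entry, use the constant matrix $L$. Otherwise, delete the other centers, and cut out a small disc around each of our two centers. The edges of the centers now end at points $p_i$ and $q_j$ on the two circles. Make them one-way edges $p_i\to x_i$ and $y_j\to q_j$ of length 0, and give each arc of the circles length $L$ in both directions. The distance from $p_i$ to $q_j$ is
\[
N_{ij}=\min_{i',j'}\bigl(L\,\|i-i'\|+M_{i'j'}+L\,\|j-j'\|\bigr),
\]
where $\|\cdot\|$ denotes cyclic distance. It equals $M_{ij}$ if that is finite, and is at least $L$ otherwise. We obtain $N$ from $M$ in $O(ab)$ time by relaxing consecutive entries, going twice around every column in each direction and then doing the same in every row. Now apply Lemmas \ref{lem:annulus} and \ref{lem:repair}.

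(b) Apply (a) to each ordered pair of distinct centers. For the pairs of terminals of a single center, split it into two centers, each taking a consecutive half of its edges. Apply (a) to these two in both directions, and recurse on each. Depth $h$ of the recursion contributes $O(k)$ rows and columns and $O(k^2/2^h)$ entries.
\end{proof}

\section{Shortest Paths in Monge Matrices} \label{sec:dijkstra}

A family of labeled matrices defines a directed graph, in which each entry is an edge from the label of its row to the label of its column. The next lemma is a version of the Monge heap of \cite{FR06}. We give up a logarithmic factor to shorten the proof.

\begin{lemma} \label{lem:dijkstra}
A non-negative Monge matrix can be prepared in time and space linear in its number of entries, so that the following holds. In any family of prepared matrices with $m$ rows and columns in total, all distances from a given label can be found in $O(m\log^2 m)$ time.
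\end{lemma}

\begin{proof}
To prepare $A$, build a balanced binary tree over its columns. For each row $i$ and each node $I$, viewed as an interval of columns, store $\min_{j\in I}A_{ij}$.

Sort the rows of the family by label. Regard each column as a vertex with a zero-length edge to its label, and run Dijkstra's algorithm. When a label is settled, we activate its rows one by one. An active row $i$, whose label has distance $\delta_i$, \emph{offers} $\delta_i+A_{ij}$ to column $j$. The \emph{owner} of a column is the row with the least offer, with ties going to the row activated first.

Within a matrix, the owners are non-decreasing from left to right. Indeed, suppose that $k$ owns $j$ and $i$ owns $\ell$, where $i<k$ and $j<\ell$. The Monge inequality forces $i$ and $k$ to tie in both columns, and then the same row would win both ties.

When row $i$ is activated, one comparison with the old owner of a column gives its new owner. The new owners are again non-decreasing, so two binary searches find the interval of columns taken by $i$. This interval contains no settled column, since a settled column already has an offer of at most $\delta_i$.

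We therefore need three operations: read the owner of a column, assign an interval of unsettled columns to a row, and settle the unsettled column with the least offer. The tree supports each in $O(\log m)$ time as a segment tree with lazy assignment. Each node holds the least offer to an unsettled column below it. Assigning a node $I$ to row $i$ sets this value to $\delta_i+\min_{j\in I}A_{ij}$, and the assignment is handed to the children when we next descend through $I$. A heap over the roots selects the next column to settle, and its label is settled with it unless it was settled before. Each row costs $O(\log m)$ operations and each column costs one.
\end{proof}

From now on every Monge form is prepared in this way.

\section{Linear-Space Data Structure} \label{sec:linear}

As in \cite{N10,MS12}, we keep only a constant number of levels. Let $C\geq 2$ bound the number of children of a piece, and let $h=\lceil(\varepsilon/2)\log_C n\rceil$. Keep the levels $1,4^h,4^{2h},\dots$ below $s_0$, and $s_0$ itself. For fixed $\varepsilon$ there are $O(1)$ of them. A piece at a kept level consists of at most $C^h=O(n^{\varepsilon/2})$ pieces of the next lower kept level.

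We store $G$, the kept partitions, and a Monge form of the interior table of each of their pieces. A piece of $\mathcal{P}_s$ takes $O(s)$ space and $O(s\log 2s)$ time. Hence a level takes $O(n)$ space and $O(n\log n)$ time.

Given $u$ and $v$, start from the partition $\{V\}$. While a piece above level 1 contains $u$ or $v$, replace it by its pieces at the next lower kept level. We end with a partition of $V$ into $O(n^{\varepsilon/2})$ pieces. The pieces containing $u$ or $v$ have constant size, and we represent them by their own edges, as $1\times1$ matrices. We represent all other pieces by their Monge forms. By gluing, the distance from $u$ to $v$ in this family is $d(u,v)$. The family has $O(n^{1/2+\varepsilon/2}\log n)$ rows and columns, so Lemma \ref{lem:dijkstra} finds the distance in $O(n^{1/2+\varepsilon/2}\log^3 n)$ time. This proves:

\begin{theorem} \label{thm:linear}
Let $\varepsilon>0$ be fixed. An $n$-vertex directed planar graph with non-negative lengths can be preprocessed in $O(n\log n)$ time into $O(n)$ space, so that each distance query takes $O(n^{1/2+\varepsilon})$ time.
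\end{theorem}

\section{Fast Queries for $S\in[n^{4/3},n^2]$} \label{sec:fast}

Fix a level $r$. For a piece $B$, let $Z(B)\supseteq\partial B$ be the union of the boundaries of its children. At level 1 we take the children to be single vertices. The data structure has two parts, the first of which follows \cite{D96,C06}:
\begin{enumerate}[(i)]
\item For each level $s\leq r$ and each $B\in\mathcal{P}_s$, the distances $d(u,z)$ and $d(z,u)$ for all $u\in B$ and $z\in Z(B)$.
\item For each ordered pair of distinct pieces $B,B'\in\mathcal{P}_r$, the three matrices of Lemma \ref{lem:form}(a) for the distances from $\partial B$ to $\partial B'$ in their exterior table.
\end{enumerate}
Since $|Z(B)|=O(\sqrt{s})$, part (i) takes $\sum_{s\leq r}O(n\sqrt{s})=O(n\sqrt{r})$ space. Part (ii) takes $O((n/r)^2\cdot r)=O(n^2/r)$ space.

\subsection{The Preprocessing Algorithm}

We compute Monge forms of all interior tables, in $O(s\log 2s)$ time per piece of $\mathcal{P}_s$. Then we compute exterior tables from the top down, as is done in \cite{BSW10} for single pieces and in \cite{CMT19} for tuples. At levels $s\geq r$ we treat all pairs $B,B'\in\mathcal{P}_s$, and at lower levels only the pairs with $B=B'$. At level $s_0$ the table is empty.

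Let $Q,Q'$ be the parents of $B,B'\in\mathcal{P}_s$. The set $V\setminus(B\cup B')$ is the disjoint union of $V\setminus(Q\cup Q')$ and the $O(1)$ other children of $Q$ and $Q'$. We already have Monge forms for all of these, with $O(\sqrt{s}\log 2s)$ rows and columns in total. We apply Lemma \ref{lem:dijkstra} from each port of $\partial B\cup\partial B'$, and reset values that are at least $L$ to $\infty$. This gives the exterior table of $B,B'$ in $O(s\log^3 2s)$ time. Lemma \ref{lem:form} needs only this table and the cyclic orders. It supplies the Monge form for the next level and, when $s=r$, part (ii). The total time is
\[
\sum_{s\geq r}O\Bigl(\frac{n^2}{s}\log^3 2s\Bigr)+\sum_{s<r}O(n\log^3 2s)=O\Bigl(\frac{n^2}{r}\log^3 2r+n\sqrt{r}\Bigr).
\]

For part (i), glue the edges of $B$ to the exterior table of the pair $B,B$. This graph has $O(s)$ edges and preserves the distances $d$. Run the ordinary Dijkstra algorithm on it, forward and backward, from each $z\in Z(B)$. Over all pieces of levels up to $r$ this takes $O(n\sqrt{r}\log 2r)$ time.

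\subsection{The Query Algorithm}

Given $u\neq v$, we follow their pieces from level 1 to level $r$, in $O(\log 2r)$ steps. Suppose first that they share a piece, and let $B$ be the lowest one. Then $u$ and $v$ lie in different children of $B$, so $d(u,v)=\min_{z\in Z(B)}\{d(u,z)+d(z,v)\}$. Part (i) gives this in $O(\sqrt{r})$ time.

Otherwise $u\in B$ and $v\in B'$ for distinct $B,B'\in\mathcal{P}_r$. Let $J=V\setminus(B\cup B')$. As in \cite{N10},
\[
d(u,v)=\min_{x\in\partial B,\ y\in\partial B'}\{d(u,x)+d_J(x,y)+d(y,v)\}.
\]
Indeed, no term is below $d(u,v)$. Equality holds when $y$ is the port at which a shortest path first enters $B'$, and $x$ is the last port up to that point at which it leaves $B$. For each of the three matrices $A$ of part (ii), the matrix $d(u,x_i)+A_{ij}+d(y_j,v)$ is Monge, and part (i) gives any of its entries in constant time. So three runs of SMAWK find $d(u,v)$ in $O(\sqrt{r})$ time.

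Altogether we use $O(n^2/r+n\sqrt{r})$ space, $O((n^2/r)\log^3 2r+n\sqrt{r}\log 2r)$ preprocessing time and $O(\sqrt{r})$ query time. Let $r$ be the largest level not exceeding $n^2/S$. Then $n^2/r=O(S)$, and $n\sqrt{r}\leq n^2/\sqrt{S}\leq S$ for $S\geq n^{4/3}$. This proves:

\begin{theorem} \label{thm:fast}
Let $S\in[n^{4/3},n^2]$. An $n$-vertex directed planar graph with non-negative lengths can be preprocessed in $O(S\log^3 n)$ time into $O(S)$ space, so that each distance query takes $O(n/\sqrt{S})$ time.
\end{theorem}

Since $S^{3/2}/\sqrt{n}\geq n^{1/6}S$, this implies \cite[Theorem 5.2]{N10}. We may also put $q=n/\sqrt{S}$ and choose $r=\Theta(q^2\log^2 2q)$. For $S\geq n^{4/3}\log^{2/3}n$ this gives $O(S)$ space, $O(S\log n)$ preprocessing time and $O(q\log 2q)$ query time, which are the bounds of \cite[Theorem 4.1]{N10}.

\appendix

\section{Constructing the Decomposition of Section \ref{sec:decomp}} \label{apx:decomp}

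We use Miller's theorem \cite{M86} in the following form. Let a 2-connected plane graph have $m$ vertices and faces of bounded size. Let the faces have non-negative weights that sum to 1, none above $2/3$. Then in $O(m)$ time one can find a simple cycle of $O(\sqrt{m})$ edges with weight at most $2/3$ on each side.

\begin{lemma} \label{lem:split}
Let a piece have $m$ vertices with non-negative weights of total $w>0$, none above $w/4$. In $O(m)$ time it can be split into two pieces, each of weight at least $w/4$, by cutting at most $c\sqrt{m}$ edges. Here $c$ is an absolute constant.
\end{lemma}

\begin{proof}
If a bridge has weight at least $w/4$ on both sides, cut it. Otherwise direct each bridge away from its light side, and let $H$ be a sink in the tree of 2-edge-connected components. Move the weight of each part hanging from $H$, which is below $w/4$, to its vertex of attachment. A single vertex cannot collect weight $w$ in this way, so $H$ has more than one vertex. As degrees are at most 3, $H$ is 2-connected, and each of its vertices meets at most one bridge and now weighs at most $w/2$.

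Apply Miller's theorem to the dual of $H$, with each edge subdivided to make it simple. Its faces have size at most 6. A simple dual cycle cuts $H$ into two connected parts, and the hanging parts follow their vertices of attachment.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
Whenever we split a piece, we mark one of the edges that we cut. Then every hole of a piece contains a marked edge leaving that piece. Indeed, when $B$ splits into $B_1$ and $B_2$, the connected set $B_2$ and all newly cut edges lie in one face of $G[B_1]$. Every other hole of $B_1$ is a hole of $B$ with the same ports.

Let $\beta(v)$ count the edges at $v$ that leave its piece, and let $\mu(v)$ count the marked ones among them. At level $s$ give $v$ the weight
\[
w_s(v)=1/s+\gamma\bigl(\beta(v)/\sqrt{s}+\mu(v)\bigr)\leq 2,
\]
where $\gamma\in(0,1/6]$ is a constant with $\gamma(c\sqrt{32}+1)\leq 1/4$. Start from $\mathcal{P}_{s_0}=\{V\}$. To obtain $\mathcal{P}_s$ from $\mathcal{P}_{4s}$, apply Lemma \ref{lem:split} as long as some piece has $w_s$-weight above 8. A piece of weight at most 8 has $O(s)$ vertices, $O(\sqrt{s})$ boundary ports and $O(1)$ holes.

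Since $w_s\leq 4w_{4s}$, each piece begins the round with weight at most 32, and so with at most $32s$ vertices. The edges cut in a split therefore add at most $1/4$ to the weight of each side. Thus each side weighs at least 2, and at least 1 less than the piece that was split. It follows that a piece has $O(1)$ children and that a round takes $O(n)$ time.

Finally, let $k_s$ be the number of splits in round $s$, and let $n/s+R_s$ be the total weight at its end, so that $R_{s_0}=0$. The previous paragraph and the definition of $w_s$ give
\[
2k_s\leq n/s+R_s, \qquad R_s\leq 2R_{4s}+k_s/2.
\]
If $R_{4s}\leq n/(4s)$, these imply $k_s\leq n/s$ and $R_s\leq n/s$. By induction, $|\mathcal{P}_s|\leq 1+\sum_{s'\geq s}n/s'=O(n/s)$.
\end{proof}

\end{document}
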